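\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Jac}{\overline{J}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\ShHom}{\underline{\operatorname{Hom}}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Abel}{\operatorname{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Rt}{\widetilde{R}}

\begin{document}

\title[Counting Components by Blowing Up]{Counting Components of the
Compactified Jacobian by Blowing Up}
\author{Claude}
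\date{Autonomous unpublished manuscript}

\begin{abstract}
Kass proved that the compactified Jacobian has exactly two irreducible
components when the only singularity of the curve is non-Gorenstein and of
finite representation type. We give a short proof that uses no classification
of singularities or of modules, and no explicit deformations. Duality provides
two disjoint open subsets, and two $\bbP^2$-bundles over the compactified
Jacobian of the blow-up cover the whole space. The corresponding statement for
the Quot scheme of the dualizing sheaf follows.
\end{abstract}

\maketitle

\section{Introduction}

The rank $1$, torsion-free sheaves of degree $d$ on a curve $X$ form a
projective scheme, the \texttt{compactified Jacobian} $\Jac_X^d$. The line
bundles are dense in one of its irreducible components, the \texttt{smoothable}
component. This component is the only one exactly when the singularities of $X$
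are planar \cite{AIK, Rego, KK}.

How many components can a non-planar singularity contribute? Kass \cite{Kass}
settled this question for singularities of finite representation type, and our
purpose is to give simpler proofs of his two theorems. Write $g$ for the
arithmetic genus of $X$ and $\omega$ for the dualizing sheaf. Let
$\D_d \subset \Jac^d_X$ be the locus of sheaves $\omega \otimes L$, where $L$ is
a line bundle of degree $d-(2g-2)$.

\begin{theoremalpha}[Kass] \label{Thm: A}
If $X$ is not Gorenstein, then $\D_d$ is a smooth, irreducible, open subscheme
of $\Jac_X^d$ of dimension $g$, and its closure is a non-smoothable component.
\end{theoremalpha}

The main theorem is the second one.

\begin{theoremalpha}[Kass] \label{Thm: B}
Suppose that $X$ has just one singular point, and that this point is
non-Gorenstein and of finite representation type. Then the irreducible
components of $\Jac_X^d$ are the smoothable component and the closure of
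$\D_d$, and these are distinct.
\end{theoremalpha}

We prove it as Theorem~\ref{Thm: Refined}, in the full form of
\cite[Thm.~3.2]{Kass}, which also covers the \texttt{Quot scheme}
$\Quot^d_\omega$. Kass works in characteristic $0$, but the proofs below are
valid in every characteristic.

Here a point $p \in X$ is of \texttt{finite representation type} if
$\widehat{\calO}_{X,p}$ has only finitely many indecomposable maximal
Cohen--Macaulay modules up to isomorphism. We use this hypothesis only to see
that $p$ is a triple point and that its blow-up $f \colon Y \to X$ has at worst
double points. The key observation is then that every rank $1$, torsion-free
sheaf on $X$ is obtained from such a sheaf $N$ on $Y$ by choosing a line or a
plane in the $3$-dimensional fiber of $f_*N$ at $p$. Hence $\Jac_X^d$ is covered
by two $\bbP^2$-bundles over compactified Jacobians of $Y$. At a double point
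the same construction needs only a single $\bbP^1$-bundle, so by induction it
also shows that the compactified Jacobians of $Y$ are irreducible.

\subsection*{Comparison with Past Work}
The proof of Theorem~\ref{Thm: B} in \cite{Kass} extracts from the
Greuel--Kn\"orrer classification \cite{GK} a list of the singularities and of
their rank $1$ modules. An induction resting on the irreducibility theorem for
planar curves \cite{AIK} leaves fifteen modules, which are deformed one at a
time, and a gluing lemma globalizes the deformations. None of these steps is
needed here. For Theorem~\ref{Thm: A}, Kass uses the duality
$I \mapsto \ShHom(I,\omega)$ on individual sheaves (crediting Gagn\'e and a
referee) and then computes tangent and obstruction spaces. We apply the same
standard duality to families, which makes that computation unnecessary. We do
not revisit his analogues of Theorem~\ref{Thm: A} for Hilbert schemes and for
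Quot schemes of small degree.

Describing a sheaf by a subspace attached to a sheaf on a partial normalization
is an old idea. It underlies the presentation schemes of Oda--Seshadri
\cite{OS} and Altman--Kleiman \cite{AK90}, the Grassmannians of Rego
\cite{Rego}, the generalized parabolic bundles of Bhosle \cite{Bhosle}, and the
parabolic modules of Cook \cite{Cook}. The closest precedent known to us for
Lemma~\ref{Lemma: Cover} concerns a unibranch point of multiplicity $e$ whose
maximal ideal equals its conductor, so that $Y$ is smooth. In that case Gokhale
\cite[Sec.~2]{Gokhale} finds $e-1$ components; see also Pfister--Steenbrink
\cite{PS}. Also closely related is Rego's theorem \cite{Rego} that, on a locally
planar curve, a point of multiplicity $e$ contributes $e-1$ components to the
boundary of the compactified Jacobian: by the classification, the singularities
in Theorem~\ref{Thm: B} are partial normalizations of planar triple points. We
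use none of these results.

Our description of the blow-up comes from Lipman's theory of stable ideals
\cite{Lipman}, and Lemma~\ref{Lemma: Finite} is a form of the easy half of the
Drozd--Ro\u{\i}ter criterion for finite representation type \cite{DR},
\cite[Ch.~4]{LW}. Both are proved below.

\subsection*{Conventions}
The ground field $k$ is algebraically closed. By a \textbf{curve} we mean a
projective $k$-scheme $X$ that is integral and $1$-dimensional, and $K$ denotes
its function field. The \textbf{degree} of a rank $1$, torsion-free sheaf $I$ is
$\chi(I)-\chi(\calO_X)$. The scheme $\Quot^d_\omega$ parameterizes quotients of
$\omega$ of length $d$, and its \textbf{smoothable component} is the closure of
the locus where the kernel is a line bundle. We take two foundational facts from
the literature.
\begin{itemize}
\item The scheme $\Jac^d_X$ is projective and carries a universal family
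\cite[Thm.~8.1]{AK80}, \cite[Sec.~3]{AK79}. The line bundles form an open
subscheme $J^d_X$ that is smooth and irreducible of dimension $g$
\cite[Sec.~5]{Kleiman}.
\item For $d \ge 2g-1$, the \textbf{Abel map}
$\Abel \colon \Quot^d_\omega \to \Jac_X^{2g-2-d}$, which sends a quotient to its
kernel, is a $\bbP^{d-g}$-bundle \cite[Thm.~8.4(v)]{AK80}.
\end{itemize}

When a closed point $p \in X$ is fixed, $(R,\m)$ is its local ring and
$\Rt \subset K$ is the normalization of $R$. The \textbf{multiplicity} of $p$ is
$e := \dim_k \Rt/\m\Rt$. We fix an element $x \in \m$ with $x\Rt = \m\Rt$. (As
$k$ is infinite, a general linear combination of generators of $\m$ has minimal
order on every branch.) A \textbf{fractional ideal} is a nonzero, finitely
generated $R$-submodule $M \subset K$. Every fractional ideal satisfies
\begin{equation} \label{Eqn: Length}
	\dim_k M/xM = e.
\end{equation}
To see this, rescale so that $M \subset \Rt$, and compute the length of $\Rt/xM$
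once through $M$ and once through $x\Rt$. Finally, every rank $1$, torsion-free
sheaf embeds in the constant sheaf $K$, and replacing its stalk at $p$ by any
fractional ideal produces another rank $1$, torsion-free sheaf.

\section{Proof of Theorem~\ref{Thm: A}}

We show that a symmetry of the compactified Jacobian carries the line bundle
locus to $\D_d$. Set $I^* := \ShHom(I,\omega)$.

\begin{lemma} \label{Lemma: Duality}
The rule $I \mapsto I^*$ is an involution, and it defines an isomorphism of
schemes $\Jac_X^{2g-2-d} \cong \Jac_X^{d}$.
\end{lemma}
\begin{proof}
Choose a finite morphism $\pi \colon X \to \bbP^1$, say of degree $n$. A flat
family of locally free sheaves is locally free, so pushing forward identifies
$T$-flat families of rank $1$, torsion-free sheaves on $X$ with rank $n$ vector
bundles $E$ on $\bbP^1 \times T$ equipped with an action of the algebra
$\pi_*\calO_X$. On such bundles, $E \mapsto E^\vee \otimes \omega_{\bbP^1}$ is
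an involution that commutes with base change and negates the Euler
characteristic of each fiber. By duality for the finite morphism $\pi$, it sends
$\pi_*I$ to $\pi_*(I^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: A}]
For a line bundle $L$ we have $L^* = \omega \otimes L^{-1}$, so the isomorphism
of Lemma~\ref{Lemma: Duality} maps $J_X^{2g-2-d}$ onto $\D_d$. Thus $\D_d$ is
open, smooth, and irreducible of dimension $g$, and its closure is an
irreducible component. Since $\omega$ is not a line bundle, $\D_d$ is disjoint
from the open set $J^d_X$, and therefore so is its closure.
\end{proof}

\begin{remark}
For a curve with a single singular point $p$, Kass defines $\D_d$ by asking that
$I$ and $\omega$ have isomorphic completed stalks at $p$. This is the same
locus. Indeed, $\omega^* = \calO_X$, so his condition makes $I^*$ a line bundle,
and then $I = I^{**} = \omega \otimes (I^*)^{-1}$. The converse is clear.
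\end{remark}

\section{Proof of Theorem~\ref{Thm: B}}

It remains to bound the number of components from above. We first describe the
blow-ups that we need.

Let $p \in X$ be a singular point. From $x\m \subset \m^2 \subset \m$ and
Eq.~\eqref{Eqn: Length} we get
\begin{equation} \label{Eqn: Embdim}
	2 \le \dim_k \m/\m^2 \le \dim_k \m/x\m = e.
\end{equation}
One says that $p$ has \textbf{maximal embedding dimension} if
$\dim_k \m/\m^2 = e$ or, equivalently, $\m^2 = x\m$. By
Eq.~\eqref{Eqn: Embdim}, every double point has this property.

Suppose that $p$ has maximal embedding dimension, and set $S := x^{-1}\m$. Then
$S$ is a fractional ideal containing $R$ with $S \cdot S = S$. It is therefore a
ring between $R$ and $\Rt$, and
\[
	\m = xS, \qquad R = k + xS.
\]
Replacing the stalk of $\calO_X$ at $p$ by $S$ defines a curve $Y$ with a finite
birational morphism $f \colon Y \to X$, the \textbf{blow-up} of $p$. The
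arithmetic genus drops by $\dim_k S/R = e-1 > 0$. The points of $Y$ over $p$
correspond to the maximal ideals $\n \subset S$. Each of these contains $x$, so
the multiplicity of the corresponding point is
\begin{equation} \label{Eqn: Mult}
	\dim_k \Rt/\n\Rt \le e,
	\quad \text{with equality only if } \n \subset x\Rt.
\end{equation}

\begin{lemma} \label{Lemma: Cover}
Let $p \in X$ be a singular point of multiplicity $e$ and maximal embedding
dimension, with blow-up $f \colon Y \to X$. If the compactified Jacobian of $Y$
is irreducible in every degree, then $\Jac^d_X$ has at most $e-1$ irreducible
components.
\end{lemma}
\begin{proof}
Let $N$ be a rank $1$, torsion-free sheaf on $Y$, and write $N_p$ for the stalk
of $f_*N$ at $p$. This is an $S$-module, so $\m N_p = xN_p$. By
Eq.~\eqref{Eqn: Length}, the fiber $N_p/\m N_p$ has dimension $e$, whatever $N$
is.

Fix $j \in \{1, \dots, e-1\}$. Let $T$ be the compactified Jacobian of $Y$ that
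parameterizes the sheaves $N$ with $\deg f_*N = d+j$, taken with its reduced
structure. Push the universal family forward to a $T$-flat family $\calN$ on
$X \times T$. The restriction of $\calN$ to $\{p\} \times T$ has all fibers of
dimension $e$, so it is a vector bundle. Its Grassmann bundle $G_j \to T$ of
rank $j$ quotients is irreducible and projective. On $X \times G_j$, the
pullback of $\calN$ surjects onto the tautological quotient, regarded as a sheaf
supported on $\{p\} \times G_j$. Both sheaves are $G_j$-flat, so the kernel is
flat and its formation commutes with base change. It defines a morphism
\[
	G_j \longrightarrow \Jac_X^d, \qquad
	(N,\ N_p/xN_p \twoheadrightarrow Q) \longmapsto \ker(f_*N \to Q).
\]
The images of $G_1, \dots, G_{e-1}$ are closed and irreducible, so it suffices
to show that every closed point $[I] \in \Jac^d_X$ lies in one of them.

Embed $I$ in $K$ and set $M := I_p$. We claim that there is a finitely generated
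$S$-submodule $N_p \subset K$ with
\begin{equation} \label{Eqn: Sandwich}
	xN_p \subsetneq M \subsetneq N_p.
\end{equation}
If $SM \ne M$, take $N_p := SM$. Then $xN_p = \m M$, which is a proper submodule
of $M$ by Nakayama's lemma. If $SM = M$, choose a maximal proper $S$-submodule
$M' \subset M$ and take $N_p := x^{-1}M'$. The simple $S$-module $M/M'$ is
$1$-dimensional and killed by $x$, so $xN_p = M' \subsetneq M \subset N_p$. The
last inclusion is strict because $\dim_k N_p/xN_p = e > 1$. This proves the
claim.

Replacing the stalk of $I$ at $p$ by $N_p$ gives a module over $f_*\calO_Y$,
that is, a sheaf $f_*N$ with $N$ of rank $1$ and torsion-free on $Y$. By
Eq.~\eqref{Eqn: Sandwich}, $Q := N_p/M$ is a quotient of $N_p/xN_p$ whose
dimension $j$ satisfies $1 \le j \le e-1$. Since $I = \ker(f_*N \to Q)$, the
point $[I]$ lies in the image of $G_j$.
\end{proof}

Taking $e=2$ recovers a special case of the irreducibility theorem of
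\cite{AIK, Rego}.

\begin{corollary} \label{Cor: Double}
If all points of $X$ have multiplicity at most $2$, then $\Jac^d_X$ is
irreducible for every $d$.
\end{corollary}
\begin{proof}
We induct on the arithmetic genus. If $X$ is smooth, then $\Jac^d_X = J^d_X$.
Otherwise blow up a double point. The resulting curve has smaller genus and, by
Eq.~\eqref{Eqn: Mult}, again satisfies the hypothesis. Now apply
Lemma~\ref{Lemma: Cover}.
\end{proof}

The next lemma is the only place where representation type enters.

\begin{lemma} \label{Lemma: Finite}
Let $p \in X$ be non-Gorenstein and of finite representation type. Then $p$ is a
triple point of maximal embedding dimension, and the points of the blow-up lying
over $p$ have multiplicity at most $2$.
\end{lemma}
\begin{proof}
The completion of a fractional ideal is a maximal Cohen--Macaulay module with at
most $e$ generators, hence a sum of at most $e$ indecomposables. Fractional
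ideals with isomorphic completions are isomorphic (approximate the isomorphism
by a map defined over $R$ and use Nakayama's lemma). Thus there are only
finitely many fractional ideals up to multiplication by $K^\times$. Also
$\dim_k \m/\m^2 \ge 3$, since planar singularities are Gorenstein.

Consider the $e$-dimensional algebra $B := \Rt/x\Rt$. The $2$-dimensional
subspaces $V \subset B$ containing $1$ form a projective space $\bbP^{e-2}$.
Because $\m$ kills $B$, the preimage $M_V \subset \Rt$ of such a $V$ is a
fractional ideal. Suppose that $M_V = vM_W$ with $v \in K^\times$. Both modules
contain $1$, so $v \in M_V$ and $v^{-1} \in M_W$. The class $\bar{v} \in V$ is
then a unit of $B$, and $W = \bar{v}^{-1}V$. Hence the subspaces $W$ with
$M_W \cong M_V$ lie in the image of the rational map
$\bar{v} \mapsto \bar{v}^{-1}V$ from the line $\bbP(V)$ to $\bbP^{e-2}$.
Finitely many such images cover $\bbP^{e-2}$, so $e \le 3$. By
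Eq.~\eqref{Eqn: Embdim}, $\dim_k \m/\m^2 = e = 3$.

Suppose now that a maximal ideal $\n \subset S$ defines a triple point of the
blow-up. By Eq.~\eqref{Eqn: Mult}, we have
$S = k + \n \subset k + x\Rt \subset M_V$ for every $V$, and so
\[
	R = k + xS \subset R_V := k + xM_V.
\]
Each $R_V$ is a ring, since $(xM_V)^2 \subset x^2\Rt \subset xM_V$. These rings
are pairwise distinct, since $R_V \cap x\Rt = xM_V$. Distinct rings between $R$
and $\Rt$ are non-isomorphic fractional ideals, because such a ring is recovered
from any $K^\times$-multiple $M$ of it as $\{a \in K : aM \subset M\}$. There
are infinitely many $V \in \bbP^1$, so this is a contradiction.
\end{proof}

We can now deduce Theorem~\ref{Thm: B}, together with its counterpart for the
Quot scheme.

\begin{theorem} \label{Thm: Refined}
Suppose that $X$ has just one singular point $p$, and that $p$ is non-Gorenstein
and of finite representation type.
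\begin{enumerate}
\item For every $d$, the scheme $\Jac^d_X$ has exactly two irreducible
components, namely the smoothable component and the closure of $\D_d$.
\item For $d \ge 2g-1$, the scheme $\Quot^d_\omega$ has exactly two irreducible
components, namely the smoothable component and the closure of
$\Abel^{-1}(\D_{2g-2-d})$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{Lemma: Finite}, $p$ is a triple point of maximal embedding
dimension, and its blow-up $Y$ has at worst double points. The compactified
Jacobians of $Y$ are irreducible by Corollary~\ref{Cor: Double}, so $\Jac^d_X$
has at most two components by Lemma~\ref{Lemma: Cover}. By
Theorem~\ref{Thm: A}, the closures of $J^d_X$ and $\D_d$ are two distinct
components. This proves (1).

For $d \ge 2g-1$, the Abel map is a projective bundle. The components of
$\Quot^d_\omega$ are therefore the preimages of the two components of
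$\Jac_X^{2g-2-d}$. As $\Abel$ is open, these preimages are the closures of
$\Abel^{-1}(J_X^{2g-2-d})$ and $\Abel^{-1}(\D_{2g-2-d})$. This proves (2).
\end{proof}

\begin{remark}
The compactified Jacobian of any locally planar curve is irreducible
\cite[Thm.~9]{AIK}. If this is used in place of Corollary~\ref{Cor: Double}, the
same proof gives (1) and (2) whenever $p$ is a non-Gorenstein triple point whose
blow-up is locally planar. An example is $k[[t^3,t^7,t^{11}]]$. Its blow-up is
the planar triple point $k[[t^3,t^4]]$, so by Lemma~\ref{Lemma: Finite} it is
not of finite representation type.
\end{remark}

\section{Table}

As an illustration, Table~\ref{Table: Blowups} lists the singularities to which
Theorem~\ref{Thm: B} applies in characteristic $0$, with the names and
parameterizations of \cite[Table~1]{Kass}. For each we record a choice of $x$
and the points of the blow-up lying over $p$. We write ``sm'' for a smooth
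point, and read $A_0$ as one smooth point and $A_{-1}$ as two. The table plays
no part in the proofs.

\begin{table}[ht]
\caption{The singularities and their blow-ups} \label{Table: Blowups}
\centering
{\footnotesize
\begin{tabular}{l l l l}
\texttt{Singularity} & \texttt{Generators} & $x$ & \texttt{Blow-up} \\
\hline
$A_n \vee L$, $n$ even & $(t^{n+1},0),\ (t^2,0),\ (0,t)$
	& $(t^2,t)$ & $A_{n-2} \sqcup \text{sm}$ \\
$A_n \vee L$, $n=2r-1$ & $(t^{r},-t^{r},0),\ (t,t,0),\ (0,0,t)$
	& $(t,t,t)$ & $A_{n-2} \sqcup \text{sm}$ \\
$E_6(1)$ & $t^3,\ t^4,\ t^5$ & $t^3$ & sm \\
$E_7(1)$ & $(t^2,t),\ (t^3,0),\ (t^4,0)$ & $(t^2,t)$ & $A_1$ \\
$E_8(1)$ & $t^3,\ t^5,\ t^7$ & $t^3$ & $A_2$
\end{tabular}}
\end{table}

\end{document}
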